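\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\sC}{\mathsf C}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
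\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\trf}{trf}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}

\title{The Torsion of Equivalences of Nilpotent Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the Whitehead torsion of every homotopy equivalence between finite nilpotent complexes with infinite fundamental group. When the first Betti number is at least two, it provides a canonical simple homotopy type that all equivalences preserve; in Betti number one there need not be one. For a finite nilpotent group $\pi$ we compute the group of torsions of self-equivalences of nilpotent complexes that induce the identity on $\pi$. Consequently Goldman's vanishing theorem holds for $\pi$ exactly when $\pi$ is infinite or $SK_1(\Z\pi)=0$. As applications, a finite nilpotent complex has infinitely many simple structures if and only if its Whitehead group is infinite, and its full group of based simple self-equivalences is commensurable to an arithmetic group. The latter answers a question of Goldman.
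\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Whitehead torsion decides whether a homotopy equivalence of finite CW-complexes is simple. It is usually hard to say which torsions occur among the self-equivalences of a given complex. Goldman \cite[Theorem A]{Gol} recently settled this for nilpotent complexes under two hypotheses: if the fundamental group is infinite, and the self-equivalence induces the identity on it, then the torsion is zero. We determine what happens when either hypothesis is dropped. All complexes in this paper are connected.

\begin{maintheorem}\label{A}
To each finite nilpotent complex $X$ and each surjection $\phi\colon\pi_1X\to\Z$ one can assign an element $\rho_\phi(X)\in\Wh(\pi_1X)$ with the following properties.
\begin{enumerate}
\item For every homotopy equivalence $f\colon X\to Y$ of finite nilpotent complexes and every surjection $\phi\colon\pi_1Y\to\Z$,
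\[\tau(f)=f_*\rho_{\phi f_*}(X)-\rho_\phi(Y).\]
\item If $b_1(X)\geq2$, then $\rho(X)=\rho_\phi(X)$ is independent of $\phi$. Hence
\[\tau(f)=f_*\rho(X)-\rho(Y),\]
and $X$ is homotopy equivalent to a finite complex all of whose self-equivalences are simple.
\end{enumerate}
\end{maintheorem}

A surjection $\phi$ exists whenever $\pi_1X$ is infinite, so Goldman's theorem is the case $X=Y$, $f_*=\mathrm{id}$ of (1). The bound $b_1\geq2$ in (2) is sharp (Example \ref{sharp}).

The element $\rho_\phi$ is a form of the fibring obstruction of Farrell and Siebenmann \cite{Far,Sie}. It compares $X$ with the finite structure on a mapping torus studied by Mather, Ferry and Ranicki \cite{Mat,Fer,Ran}, and (1) expresses the naturality of that structure. The main point is (2). Preferred simple structures on total spaces of fibrations were previously constructed when the fibre is finite and the fibre transport has no torsion; see \cite{FLS}. We need neither assumption.

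For finite fundamental groups the vanishing theorem fails, and we can measure the failure exactly.

\begin{maintheorem}\label{B}
Let $\pi$ be a finite nilpotent group with Sylow subgroups $P_p$. Consider all finite nilpotent complexes with fundamental group $\pi$, and all their based self-equivalences that induce the identity on $\pi$. The torsions of these maps form a subgroup of $SK_1(\Z\pi)\subset\Wh(\pi)$ isomorphic to
\[(\Z/2)^r\oplus\bigoplus_pSK_1(\Z P_p).\]
Here $r=0$ if $P_2$ is abelian and generated by at most two elements. Otherwise $r$ is the number of conjugacy classes of non-trivial cyclic subgroups of $\pi$ of odd prime power order.

Consequently, for a finitely generated nilpotent group $\pi$, all such self-equivalences are simple if and only if $\pi$ is infinite or $SK_1(\Z\pi)=0$.
\end{maintheorem}

For example, $\pi=Q_8\times\Z/3$ gives $\Z/2$, although neither Sylow subgroup gives anything. Theorem \ref{B} is a $K_1$ counterpart of the work of Mislin--Varadarajan \cite{MV} on finiteness obstructions of nilpotent spaces. Its proof uses Oliver's description of $SK_1$ \cite{Oli} and an extension of it by Chinburg--Pappas--Taylor \cite{CPT}.

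Goldman gives two applications of the vanishing theorem, and we remove the extra hypotheses from both.

\begin{maintheorem}\label{C}
The homotopy type of a finite nilpotent complex $X$ contains infinitely many simple homotopy types if and only if $\Wh(\pi_1X)$ is infinite.
\end{maintheorem}

In \cite[Theorem B]{Gol} the group $\pi_1X$ must be infinite and have finitely many automorphisms, which forces $b_1(X)=1$.

\begin{maintheorem}\label{D}
For every based finite nilpotent complex $X$, the group $\pi_0\hAut^s_*(X)$ of based homotopy classes of simple self-equivalences is commensurable to an arithmetic group. In particular it is of finite type.
\end{maintheorem}

This answers both parts of the first question in \cite[\S2.3]{Gol}. The statement was known for the subgroup acting trivially on $\pi_1X$ \cite[Theorem C]{Gol}, and the case of finite fundamental group goes back to Bustamante--Krannich--Kupers \cite{BKK}. In general the simple self-equivalences have infinite index among all self-equivalences (Example \ref{index}).

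The two appendices contain the purely algebraic parts of the proofs.

\section{Simple Homotopy Theory}

\subsection{Preliminaries}

Complexes and maps are based. This does not affect torsion, because inner automorphisms act trivially on Whitehead groups. We write $C_*(\tilde X)$ for the cellular chains of the universal cover. A complex is nilpotent if and only if its fundamental group is nilpotent and acts nilpotently on each $H_i(\tilde X)$. For a finite nilpotent complex these homology groups are finitely generated over $\Z$ \cite[\S II.2]{HMR}.

Let $\pi$ be a finitely generated nilpotent group; see \cite{Seg} for background. We write $T$ for its finite torsion subgroup and put $\Gamma=\pi/T$. We fix a torsion-free characteristic subgroup $\pi^\circ\leq\pi$ of finite index. We have $b_1(\pi)=0$ exactly when $\Gamma=1$, and $b_1(\pi)=1$ exactly when $\Gamma\cong\Z$. The map $\Aut(\pi)\to\Aut(\Gamma)$ has finite kernel, since an element of the kernel can only move each generator within its coset of $T$. So $\Aut(\pi)$ is finite if $b_1(\pi)\leq1$.

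\begin{lemma}\label{model}
There is a finite nilpotent complex $X_\pi$ with fundamental group $\pi$ such that every automorphism of $\pi$ is induced by a self-equivalence.
\end{lemma}

\begin{proof}
Let $U$ be the real Mal'cev completion of $\Gamma$. Put $Q=\pi/\pi^\circ$ and embed $Q\rtimes\Aut(Q)$ in $SU(m)$ for some $m\geq2$. Then $\pi$ is a cocompact discrete subgroup of the simply connected Lie group $U\times SU(m)$, and each of its automorphisms extends to this group. Translations act trivially on homology, so $X_\pi=\pi\backslash(U\times SU(m))$ is nilpotent.
\end{proof}

\subsection{Whitehead Torsion}

Let $\Perf(R)$ be the stable $\infty$-category of perfect complexes over a ring $R$. Each object $C$ gives a point $[C]$ of the $K$-theory space $K(R)$.

\begin{definition}
A \emph{trivialisation} of $C$ is a homotopy class of paths from $0$ to $[C]$ in $K(R)$.
\end{definition}

Two trivialisations $t,t'$ of $C$ have a difference $t-t'\in K_1(R)$. Trivialisations can be pushed forward along equivalences and exact functors, compatibly with natural equivalences. There are two basic examples.

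First, a cofibre sequence $A\xrightarrow{u}A\to C$ gives a path from $[A]$ to $[A]+[C]$. Cancelling $[A]$ leaves a trivialisation $t(u)$ of $C$. Exact functors preserve this construction.

Second, let $C$ be a finite based free complex of Euler characteristic zero. Filtering by degree and matching even basis elements with odd ones gives a trivialisation $t_C$, well defined up to $[-1]\in K_1(R)$.

The following is the usual description of torsion by determinant functors; see \cite[\S4]{Del} and \cite{MTW}.

\begin{fact}\label{dictionary}
The following hold modulo $[-1]$.
\begin{enumerate}
\item An equivalence $g\colon C\to D$ of finite based free complexes of Euler characteristic zero has torsion $g_*t_C-t_D$.
\item If $u$ is an endomorphism of a finite based free complex, then $t(u)=t_{\cone(u)}$.
\end{enumerate}
\end{fact}

\subsection{Fibring Torsion}

Let $H$ be a finitely generated free abelian group and let $\phi\colon H\to\Z$ be onto. Let $\Lambda_\phi$ be $\Z[z^{\pm1}]$, with $h\in H$ acting by $z^{\phi(h)}$. The exact sequence of perfect $\Z H$-modules
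\[0\to\Lambda_\phi\xrightarrow{1-z}\Lambda_\phi\to\Z\to0\]
gives a trivialisation $t_\phi$ of the trivial module $\Z$.

The next proposition is suggested by Beilinson's principle \cite{Bei} that a nowhere vanishing $1$-form trivialises an Euler characteristic in $K$-theory: on a torus of dimension at least two, the non-zero constant forms are all homotopic. We give a direct proof. It matters that the equality is exact, because the transfer defined below sends $[-1]$ to multiplication by $-1$ on a complex that need not be equivalent to a finite free one.

\begin{proposition}\label{torus}
If $H$ has rank at least two, then $t_\phi$ does not depend on $\phi$.
\end{proposition}

\begin{proof}
Any two surjections to $\Z$ factor through a common surjection $H\to\Z^2$. Restriction along it preserves perfect complexes and the sequences defining the $t_\phi$. So we may take $H=\Z^2$. By the Euclidean algorithm, any two primitive vectors in $\Hom(H,\Z)$ are joined by a chain whose consecutive terms form bases. It therefore suffices to show that $t_\phi=t_\psi$ when $(\phi,\psi)$ is a basis.

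Let $x,y\in H$ be the dual basis. Resolve $\Lambda_\phi$ by $1-y\colon\Z H\to\Z H$, and lift $1-z$ to $1-x$. By Fact \ref{dictionary}(2), $t_\phi$ agrees modulo $[-1]$ with the trivialisation given by the based Koszul resolution of $\Z$ on $(1-x,1-y)$. The same holds for $t_\psi$ with the two entries interchanged. These two resolutions differ by a signed permutation of bases. Hence
\[\epsilon=t_\phi-t_\psi\in\{0,[-1]\}.\]
The group $\Aut(H)$ is transitive on ordered bases and fixes $[-1]$, so $\epsilon$ is the same for every ordered basis. Summing over the bases $(\phi,\psi)$, $(\psi,\phi+\psi)$ and $(\phi+\psi,\phi)$ gives $3\epsilon=0$. Since also $2\epsilon=0$, we get $\epsilon=0$.
\end{proof}

Now let $X$ be a finite complex with fundamental group $\pi$. Put $H=H_1(X)/\text{torsion}$ and $\nu=\ker(\pi\to H)$. Call $X$ \emph{tame} if $H\neq0$ and $C_*(\tilde X)$ is perfect over $\Z\nu$. This property is homotopy invariant.

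\begin{lemma}\label{tame}
If $\pi$ is virtually polycyclic, $b_1(X)>0$, and $H_*(\tilde X)$ is finitely generated over $\Z$, then $X$ is tame. In particular, finite nilpotent complexes with infinite fundamental group are tame.
\end{lemma}

\begin{proof}
The ring $\Z\nu$ is Noetherian. Over a Noetherian ring, a bounded complex of free modules with finitely generated homology is perfect.
\end{proof}

For a complex $E$ of $\Z H$-modules, let $\trf_X(E)=E\otimes_\Z C_*(\tilde X)$ with the diagonal action of $\pi$. Then
\[\trf_X(\Z H)\cong\Z\pi\otimes_{\Z\nu}C_*(\tilde X),\qquad \trf_X(\Z)=C_*(\tilde X).\]
If $X$ is tame, the first formula shows that $\trf_X$ is an exact functor $\Perf(\Z H)\to\Perf(\Z\pi)$. The second shows that $\trf_X(t_\phi)$ trivialises $C_*(\tilde X)$. In particular $\chi(X)=0$. So a choice of lifts of the cells gives another trivialisation $t_X$, well defined up to the classes $[\pm g]$ with $g\in\pi$.

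\begin{definition}
The \emph{fibring torsion} of a tame complex $X$ with respect to a surjection $\phi\colon\pi\to\Z$ is
\[\rho_\phi(X)=t_X-\trf_X(t_\phi)\in\Wh(\pi).\]
\end{definition}

\section{Main Results}

\subsection{Torsion Theorem}

By Lemma \ref{tame}, the following contains Theorem \ref{A}.

\begin{theorem}[Theorem \ref{A}]\label{formula}
Let $f\colon X\to Y$ be a homotopy equivalence of tame complexes and let $\phi\colon\pi_1Y\to\Z$ be onto. Then
\[\tau(f)=f_*\rho_{\phi f_*}(X)-\rho_\phi(Y).\]
If $b_1(X)\geq2$, then $\rho(X)=\rho_\phi(X)$ is independent of $\phi$. In that case $X$ is homotopy equivalent to a finite complex with $\rho=0$, and every homotopy equivalence between two such complexes is simple.
\end{theorem}

\begin{proof}
Identify the fundamental groups using $f$. Then $f$ induces an equivalence $\tilde f\colon C_*(\tilde X)\to C_*(\tilde Y)$ over $\Z\pi$. The maps $1\otimes\tilde f$ form a natural equivalence $\trf_X\simeq\trf_Y$ whose value at $\Z$ is $\tilde f$. Thus $\tilde f_*\trf_X(t_\phi)=\trf_Y(t_\phi)$, and Fact \ref{dictionary}(1) gives
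\[\tau(f)=\tilde f_*t_X-t_Y=\bigl(t_X-\trf_X(t_\phi)\bigr)-\bigl(t_Y-\trf_Y(t_\phi)\bigr).\]
Independence of $\phi$ is Proposition \ref{torus}. Every $y\in\Wh(\pi)$ is the torsion of an equivalence $g\colon X'\to X$ of finite complexes \cite[\S24]{Coh}, and then
\begin{equation}\label{shift}
g_*\rho(X')=\rho(X)+y.
\end{equation}
Taking $y=-\rho(X)$ gives $\rho(X')=0$. The last claim follows from the formula.
\end{proof}

\begin{corollary}
Let $\pi$ be a finitely generated nilpotent group with $b_1(\pi)\geq2$, and let $\alpha\in\Aut(\pi)$. The torsions of self-equivalences of finite nilpotent complexes that induce $\alpha$ are exactly the elements of $(\alpha_*-1)\Wh(\pi)$.
\end{corollary}

\begin{proof}
Such a map of $X$ has torsion $(\alpha_*-1)\rho(X)$. By \eqref{shift}, $\rho$ takes every value on complexes homotopy equivalent to $X_\pi$.
\end{proof}

In Betti number one there may be no invariant simple structure. The example refines Ferry's construction \cite{Fer}, which Goldman uses to produce a non-simple self-equivalence.

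\begin{example}\label{sharp}
There is a finitely dominated complex $Y$ with $\pi_1Y=Q_8$ and $\tilde Y\simeq S^3$, with trivial action on $H_3(\tilde Y)$, whose finiteness obstruction $w(Y)$ generates $\tilde K_0(\Z Q_8)\cong\Z/2$; see \cite{DM}. The space $S^1\times Y$ is nilpotent, and it is homotopy finite by \cite{Mat}. Let $X$ be \emph{any} finite complex equivalent to it, and let $f$ correspond to reflection of the circle. We claim that $\tau(f)\neq0$.

Let $x$ generate $H=\Z$. Since $1-x=-x(1-x^{-1})$, the difference $t_\phi-t_{-\phi}$ is $\pm[x]$ modulo $[-1]$. So $\rho_{-\phi}(X)-\rho_\phi(X)$ is, up to sign, the class of multiplication by $\pm x$ on $\Z[x^{\pm1}]\otimes C_*(\tilde Y)$. The Bass--Heller--Swan projection $\beta\colon\Wh(\Z\times Q_8)\to\tilde K_0(\Z Q_8)$ sends this class to $w(Y)$. Also $\beta f_*=-\beta=\beta$. Therefore
\[\beta\tau(f)=\beta\bigl(f_*\rho_{-\phi}(X)-\rho_\phi(X)\bigr)=w(Y)\neq0.\]
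\end{example}

\subsection{Vanishing Theorem}\label{finite}

Let $\pi=\prod_pP_p$ be a finite nilpotent group, where $p$ runs over all primes. The finite group $SK_1(\Z\pi)=\ker(K_1(\Z\pi)\to K_1(\Q\pi))$ injects into $\Wh(\pi)$.

For a $\Z$- or $\Z_p$-order $R$, let $\cT(R)\subset\Perf(R)$ consist of the complexes with finite homology. Then $\cT(\Z\pi)\simeq\bigoplus_p\cT(\Z_p\pi)$. A finite $p$-primary $\pi$-module is nilpotent exactly when $\prod_{\ell\neq p}P_\ell$ acts trivially on it. Averaging over this subgroup exhibits $\Z_pP_p$ as a direct factor of the ring $\Z_p\pi$. So the objects of $\cT(\Z\pi)$ with nilpotent homology form the category
\[\cN_0\simeq\bigoplus_p\cT(\Z_pP_p).\]

\begin{definition}
Let $N(\pi)\subset SK_1(\Z\pi)$ be the image of $K_1(\cN_0)$.
\end{definition}

We prove the following two statements in Appendix \ref{appA}.

\begin{proposition}\label{compute}
With $r$ as in Theorem \ref{B}, we have $N(\pi)\cong(\Z/2)^r\oplus\bigoplus_pSK_1(\Z P_p)$. This group is zero if and only if $SK_1(\Z\pi)=0$.
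\end{proposition}

\begin{proposition}\label{automorphisms}
Every element of $N(\pi)$ is the class $[M,g]$ of an automorphism $g$ of a finite nilpotent $\Z\pi$-module $M$ of projective dimension at most one.
\end{proposition}

Theorem \ref{B} follows from Proposition \ref{compute}, Theorem \ref{formula} and the next result.

\begin{theorem}[Theorem \ref{B}]\label{finitethm}
The torsions of those self-equivalences of finite nilpotent complexes with fundamental group $\pi$ that induce the identity on $\pi$ are exactly the elements of $N(\pi)$.
\end{theorem}

\begin{proof}
If $|\pi|\leq2$ then $\Wh(\pi)=0$, so assume $|\pi|>2$. Then $|\pi^{ab}|>2$, because a nilpotent group with cyclic abelianisation is cyclic.

Let $\cN\subset\Perf(\Z\pi)$ be the thick subcategory of complexes with nilpotent homology. A self-equivalence $f$ as in the statement gives an automorphism of $C_*(\tilde X)\in\cN$, and so a class $\xi\in K_1(\cN)$. The image of $\xi$ in $K_1(\Z\pi)$ is the Gersten torsion of $f$, which lifts $\tau(f)$ by Fact \ref{dictionary}(1); compare \cite[\S1.3]{Gol}.

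Passing to the Verdier quotient $\cN/\cN_0$ rationalises the morphism groups. A nilpotent $\Q\pi$-module is trivial, so $\cN/\cN_0$ is a non-zero full stable subcategory of the factor $\Perf(\Q)$ of $\Perf(\Q\pi)$. Localisation and cofinality give an exact sequence
\[K_1(\cN_0)\to K_1(\cN)\to K_1(\Q)=\Q^\times.\]
The image $\epsilon\in\Q^\times$ of $\xi$ is the augmentation of the Gersten torsion, so $\epsilon=\pm1$. The determinant of the Gersten torsion over $\Z[\pi^{ab}]$ is $\epsilon$ at the trivial character and $1$ at all others. It therefore equals
\[1+\frac{\epsilon-1}{|\pi^{ab}|}\sum_{g\in\pi^{ab}}g.\]
Integrality forces $\epsilon=1$. Hence $\xi$ comes from $K_1(\cN_0)$, and $\tau(f)\in N(\pi)$.

Conversely, represent an element of $N(\pi)$ by $(M,g)$ as in Proposition \ref{automorphisms}. Adding copies of $(M,\mathrm{id})$ does not change its class. As $\tilde K_0(\Z\pi)$ is finite, we may thus assume that there is a resolution
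\[0\to\Z\pi^n\xrightarrow{d}\Z\pi^n\to M\to0.\]
Lift $g$ to endomorphisms $g_0,g_1$ with $g_0d=dg_1$. Choose an even $k>\dim X_\pi$. In $\pi_k(X_\pi\vee\bigvee_nS^k)$ the spheres generate a free module $\Z\pi^n$. Attach $n$ cells of dimension $k+1$ along $d$, and call the result $X$. Then
\[C_*(\tilde X)=C_*(\tilde X_\pi)\oplus\Sigma^k\cone(d)\simeq C_*(\tilde X_\pi)\oplus\Sigma^kM,\]
so $X$ is nilpotent. Define $f$ by the identity on $X_\pi$ and by $g_0$ on the spheres. The relation $g_0d=dg_1$ lets us extend $f$ over the top cells with chain map $g_1$. It induces $\mathrm{id}\oplus\Sigma^kg$, so it is a homotopy equivalence with torsion $[M,g]$.
\end{proof}

\subsection{Moduli Theorem}

Both applications are immediate in small Betti number, for the following reason.

\begin{lemma}\label{small}
Let $X$ be a finite nilpotent complex with $b_1(X)\leq1$. The simple self-equivalences inducing the identity on $\pi=\pi_1X$ have finite index in $\pi_0\hAut_*(X)$.
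\end{lemma}

\begin{proof}
The group $\Aut(\pi)$ is finite. On the kernel of the action on $\pi$, torsion is a homomorphism. Its image is finite by Theorem \ref{formula} or Theorem \ref{finitethm}.
\end{proof}

For $b_1\geq2$, Theorem \ref{formula} reduces both applications to the action of $\Aut(\pi)$ on $\Wh(\pi)$. Let $\g$ be the rational Mal'cev Lie algebra of $\Gamma$, and regard $\Aut(\g)$ as an algebraic group over $\Q$. Call a subgroup of $\Aut(\pi)$ \emph{virtually algebraic} if it is commensurable, inside $\Aut(\pi)$, with the preimage of an algebraic $\Q$-subgroup of $\Aut(\g)$. We prove the following in Appendix \ref{appB}. The difficulty is that $\Wh(\pi)$ need not be finitely generated.

\begin{proposition}\label{action}
Let $\pi$ be an infinite finitely generated nilpotent group.
\begin{enumerate}
\item The stabiliser in $\Aut(\pi)$ of any element of $\Wh(\pi)$ is virtually algebraic.
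\item If $\Wh(\pi)$ is infinite, then it has infinitely many $\Aut(\pi)$-orbits.
\end{enumerate}
\end{proposition}

\begin{theorem}[Theorem \ref{C}]
A finite nilpotent complex $X$ with fundamental group $\pi$ has infinitely many simple homotopy types in its homotopy type if and only if $\Wh(\pi)$ is infinite.
\end{theorem}

\begin{proof}
As in \cite[\S2.2]{Gol}, we use the Cockcroft--Moss description of these simple homotopy types (see also \cite[\S24]{Coh}). They correspond to the orbits of $\pi_0\hAut_*(X)$ on $\Wh(\pi)$ under $f\cdot y=\tau(f)+f_*y$. This proves necessity.

Suppose that $\Wh(\pi)$ is infinite. If $b_1(X)\leq1$, every orbit is finite by Lemma \ref{small}. If $b_1(X)\geq2$, then
\[f\cdot y+\rho(X)=f_*(y+\rho(X)).\]
So translation by $\rho(X)$ carries each orbit into an orbit of $\Aut(\pi)$, and Proposition \ref{action}(2) applies.
\end{proof}

\begin{example}
Let $A$ be a finite abelian group whose order is not square-free. Nicholson \cite[Theorem C]{Nic} shows that $NK_1(\Z A)\neq0$. A non-zero $NK_1$ is not finitely generated, by a theorem of Farrell, and this one is a summand of $\Wh(\Z^k\times A)$ for $k\geq1$. So every finite nilpotent complex with fundamental group $\Z^k\times A$ has infinitely many simple homotopy types.
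\end{example}

\subsection{Arithmeticity Theorem}

We use Sullivan's theorem \cite{Sul} in the based form proved by Goldman, together with Roitberg's residual finiteness theorem.

\begin{fact}[{\cite[Appendix A]{Gol}}]\label{sullivan}
Let $X$ be a based finite nilpotent complex. The automorphisms of its minimal model, modulo based homotopy, form an algebraic $\Q$-group $\mathbf G$. The map $\pi_0\hAut_*(X)\to\mathbf G(\Q)$ has finite kernel and arithmetic image, and $\pi_0\hAut_*(X)$ is residually finite.
\end{fact}

\begin{theorem}[Theorem \ref{D}]
For a based finite nilpotent complex $X$, the group $\pi_0\hAut_*^s(X)$ is commensurable to an arithmetic group.
\end{theorem}

\begin{proof}
We claim that it is commensurable, inside $\pi_0\hAut_*(X)$, with the preimage of an algebraic $\Q$-subgroup $\mathbf H\leq\mathbf G$. If $b_1(X)\leq1$, take $\mathbf H=\mathbf G$ and use Lemma \ref{small}.

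If $b_1(X)\geq2$, then $f$ is simple exactly when $f_*$ fixes $\rho(X)$. By Proposition \ref{action}(1), the stabiliser of $\rho(X)$ is commensurable with the preimage of some $\Q$-subgroup $\mathbf H'\leq\Aut(\g)$. The degree one part of the minimal model is dual to $\g$, so the action on $\g$ is given by an algebraic homomorphism $\mathbf G\to\Aut(\g)$. The preimage $\mathbf H$ of $\mathbf H'$ proves the claim.

By Fact \ref{sullivan}, the preimage of $\mathbf H$ in $\pi_0\hAut_*(X)$ maps with finite kernel onto an arithmetic subgroup of $\mathbf H$. By residual finiteness, a subgroup of finite index meets this kernel trivially, and that subgroup is arithmetic.
\end{proof}

Groups commensurable to arithmetic groups are of finite type by Borel--Serre \cite{BS}. This gives the last sentence of Theorem \ref{D}.

\begin{example}\label{index}
Let $\pi=\Z^2\times\Z/4$. The group $\Wh(\pi)$ is not finitely generated, so the quotient $\bigoplus L_Z$ in Lemma \ref{decomposition} is non-zero. Using \eqref{shift}, choose $X\simeq S^1\times S^1\times L(4,1)$ such that $\rho(X)$ has non-zero image there. The group $GL_2(\Z)$ acts by self-equivalences and permutes the infinitely many summands $L_Z$ transitively. So the orbit of $\rho(X)$ is infinite, and $\pi_0\hAut^s_*(X)$ has infinite index in $\pi_0\hAut_*(X)$.
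\end{example}

For finite $\pi$, Theorem \ref{finitethm} shows that two equivalences $X\to Y$ inducing the same isomorphism of fundamental groups have the same torsion modulo $N(\pi)$. We have not determined which cosets occur.

\begin{question}
Let $\alpha$ be a non-trivial automorphism of a finite nilpotent group $\pi$. Which cosets of $N(\pi)$ contain the torsion of a self-equivalence of a finite nilpotent complex inducing $\alpha$?
\end{question}

\appendix

\section{Whitehead Groups of Finite Nilpotent Groups}\label{appA}

Here we prove Propositions \ref{compute} and \ref{automorphisms}. We use localisation sequences, products and Higman's trick as in \cite{Wei}. For a semisimple $\Q$-algebra $A$, put
\[\sC(A)=\coker\Bigl(K_2(A)\to\bigoplus_pK_2^c(\Q_p\otimes A)\Bigr),\]
where $K_2^c$ is continuous $K_2$. This is Morita invariant and additive over simple factors. We write $\mu(F)$ for the roots of unity in a field $F$.

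\begin{fact}[{\cite[Chapters 2--5]{Oli}}]\label{oliver}
Let $G$ be a finite group.
\begin{enumerate}
\item There is a natural exact sequence
\[\bigoplus_pK_2(\Z_pG)\to\sC(\Q G)\xrightarrow{\partial}SK_1(\Z G)\to\bigoplus_pSK_1(\Z_pG)\to0,\]
where $\partial$ is induced by the maps $K_2(\Q_pG)\to K_1\cT(\Z_pG)\to K_1(\Z G)$. The image of $K_2(\Z_pG)$ is a $p$-group.
\item $SK_1(\Z_pG)$ is a finite $p$-group, and it injects into $K_1(\Z/p^k[G])$ for large $k$. If $G$ is a $p$-group, so is $SK_1(\Z G)$.
\item For simple $A$ with centre $F$, the group $\sC(A)$ is a quotient of $\mu(F)$. We have $\sC(\Q)=0$. For totally imaginary $F$, the norm residue symbols identify $\sC(F)$ with $\mu(F)$.
\item Let $F$ be a number field. The map $K_2(F_\lambda G)\to\sC(FG)$ is onto for each finite place $\lambda$, and so is the transfer $\sC(FG)\to\sC(\Q G)$.
\end{enumerate}
\end{fact}

The sequence in (1) is usually written with $K_2^c(\Z_pG)$. This makes no difference, because $K_2(\Z_pG)$ has dense image in that group.

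\begin{fact}[Roquette; see {\cite[Chapter 9]{Oli}}]\label{roquette}
Let $P$ be a finite $p$-group. For odd $p$, each non-trivial simple factor of $\Q P$ is a matrix algebra over some $\Q(\zeta_{p^k})$ with $k\geq1$. For $p=2$, each simple factor is a matrix algebra over a subfield $F$ of some $\Q(\zeta_{2^k})$, or over the quaternion algebra $(-1,-1)_F$.
\end{fact}

\begin{fact}[{\cite[Theorem 14.2]{Oli}}]\label{list}
For odd $p$, a $p$-group $P$ with $SK_1(\Z P)=0$ is of the form $\Z/p^n$ or $\Z/p^n\times\Z/p$. A finite abelian group $G$ has $SK_1(\Z G)=0$ if and only if all its Sylow subgroups are of this form or $G\cong(\Z/2)^k$.
\end{fact}

The following lemma accounts for the number $r$.

\begin{lemma}\label{delta}
Let $G$ be a finite $2$-group and let $m>1$ be odd. Put $F=\Q(\zeta_m)$ and $\cO=\Z_2\otimes\Z[\zeta_m]$. Let $\delta\in\sC(FG)$ be $-1$ in the factor $\sC(F)=\mu(F)$ of the trivial representation, and trivial in all other factors. Then $\delta$ is in the image of $K_2(\cO G)$ if and only if $G$ is abelian and generated by at most two elements.
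\end{lemma}

\begin{proof}
Since $\cO G$ is a direct factor of $\Z_2[G\times\Z/m]$, the image is a $2$-group. So only $2$-primary parts of symbols matter.

Suppose that $G=\langle a,b\rangle$ is abelian. Let $W$ be one of the local factors of $\cO$. The extension $\Z_2G\subset WG$ is finite \'etale, and both rings are complete local with finite residue field. Hence some $u\in(WG)^\times$ has norm $-b$. Consider $\{-a,u\}\in K_2(WG)$. Let $\chi$ be a character of $G$ and put $n=|\mu(\Q(\chi))|$. By the norm formula for symbols, the component of $\{-a,u\}$ at $\chi$ is detected by the $n$th norm residue symbol
\[(-\chi(a),-\chi(b))\quad\text{over }\Q_2(\chi).\]
If $n\geq4$ this is trivial. Indeed, for $\zeta$ of order $n$, the symbol $(\zeta,\zeta)=(\zeta,-1)$ has order at most two and equals $(\zeta,\zeta)^{n/2}$. If $n=2$, it is non-trivial exactly when $\chi(a)=\chi(b)=1$. So $\{-a,u\}$ maps to $\delta$.

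Conversely, suppose that an element of $K_2(\cO G)$ maps to $\delta$, and let $y\in K_2(\Z_2G)$ be its transfer. Let $V\cong\F_2^k$ be the Frattini quotient of $G$, and let $\bar y\in K_2(\Z_2V)$ be the image of $y$. For $\chi\in V^*=\Hom(V,\pm1)$, let $h(\chi)\in\F_2$ be the quadratic Hilbert symbol of $\chi(\bar y)\in K_2(\Q_2)$. The Hilbert symbol of a transfer is the product of the Hilbert symbols at the places above $2$. So $h$ is the indicator function of the trivial character. As a polynomial function on $V^*$, it has degree $k$.

The ring $\Z_2V$ is commutative and local, so $\bar y=\sum_j\{u_j,v_j\}$ is a sum of Steinberg symbols \cite{SD}. Let $\varepsilon$ be the augmentation and $I$ its kernel. Every unit $u$ is congruent modulo $I^2$ to $\varepsilon(u)\bar u$ for a unique $\bar u\in V$. Since $\chi(I^2)\subset4\Z_2$, the function
\[\chi\mapsto(\chi(u)-1)/2\pmod 2\]
is affine with linear part $\bar u$. The Hilbert symbol of $s,t\in\Z_2^\times$ is $\frac{s-1}2\cdot\frac{t-1}2$ modulo $2$. Hence $h$ has degree at most two, and its class modulo affine functions is
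\[\omega=\sum_j\bar u_j\wedge\bar v_j\in\Lambda^2V.\]
It follows that $k\leq2$. If $k\leq1$, then $G$ is cyclic. If $k=2$, then $\omega\neq0$.

In the last case, consider the Dennis trace \cite[Chapter 8]{Lod} followed by augmentation of the coefficients,
\[K_2(\Z_2G)\to HH_2(\Z_2G/\Z_2)\to H_2(G;\Z_2)=H_2(G;\Z).\]
This is natural in $G$. For the abelian group $V$ it is multiplicative, and its degree one analogue sends $u$ to $\bar u$. So it sends $\bar y$ to $\omega\in\Lambda^2V=H_2(V)$. As $\bar y$ comes from $y$, the composite
\[H_2(G)\to H_2(G^{ab})\to H_2(V)=\Z/2\]
is non-zero. The middle group is a cyclic $2$-group, so the first map is onto. Its cokernel is $[G,G]/[G,[G,G]]$ by the five-term exact sequence. Since $G$ is nilpotent, $G$ is abelian.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compute}]
Let $N_p\subset N(\pi)$ be the image of $K_1\cT(\Z_pP_p)$, and let $\sC_p=\sC(\Q P_p)$, a summand of $\sC(\Q\pi)$. We have the localisation sequence
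\[K_2(\Q_pP_p)\to K_1\cT(\Z_pP_p)\to SK_1(\Z_pP_p)\to0.\]
Its second map factors through $N_p$, by $p$-adic completion. So Fact \ref{oliver}(4) gives an exact sequence
\begin{equation}\label{Np}
0\to\partial\sC_p\to N_p\to SK_1(\Z_pP_p)\to0.
\end{equation}
Thus $N_p=N_p'\oplus\partial\Delta_p$, where $N_p'$ is the $p$-primary part of $N_p$ and $\Delta_p$ is the prime-to-$p$ part of $\sC_p$.

Since $\Z_pP_p$ is a direct factor of $\Z_p\pi$, Fact \ref{oliver}(1) identifies the $p$-primary part of $\partial\sC_p$ with the cokernel of $K_2(\Z_pP_p)\to(\sC_p)_{(p)}$. Now compare \eqref{Np} with Fact \ref{oliver}(1) for $P_p$. This shows that the projection $\pi\to P_p$ induces an isomorphism $N'_p\cong SK_1(\Z P_p)$.

By Facts \ref{oliver}(3) and \ref{roquette}, $\Delta_2=0$. For odd $p$, the group $\Delta_p$ has one summand $\Z/2$ for each non-trivial simple factor of $\Q P_p$. The number of these factors is the number of conjugacy classes of non-trivial cyclic subgroups of $P_p$. Put $\Delta=\bigoplus_p\Delta_p\subset\sC(\Q\pi)$. Projection to $P_2$ kills $\partial\Delta$ and is injective on $N'_2$. Therefore
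\[N(\pi)=\partial\Delta\oplus\bigoplus_pN_p'.\]

Write $\pi=P_2\times Q$. The $2$-primary part of $\ker\partial$ is the image of $K_2(\Z_2\pi)$. As $\Z_2Q$ is a maximal order, this image splits as a direct sum over the simple factors of $\Q Q$. The generators of $\Delta$ belong to distinct factors. For each of them, Morita equivalence identifies the generator with $\delta$, and the relevant factor of $\Z_2\pi$ with $\cO P_2$, in the notation of Lemma \ref{delta}. That lemma gives $\partial\Delta\cong(\Z/2)^r$.

Finally suppose that $N(\pi)=0$. If $\pi$ is a $2$-group, then $SK_1(\Z\pi)\cong N(\pi)=0$. Otherwise $r=0$ forces $P_2$ to be abelian on at most two generators. By Fact \ref{list}, each $P_p$ is then $\Z/p^n$ or $\Z/p^n\times\Z/p$, and so $SK_1(\Z\pi)=0$. The converse is clear.
\end{proof}

Elements of $K_1$ of a stable category need not come from automorphisms of objects, so Proposition \ref{automorphisms} requires an argument. Let $P$ be a finite $p$-group, and let $\bar H_2(P)$ be the quotient of $H_2(P)$ by the images of $H_2$ of all abelian subgroups. Let $W$ be the ring of integers of a finite unramified extension of $\Q_p$. Let $W\langle t\rangle$ be the $p$-adic completion of $W[t]$, and extend the Frobenius $\sigma$ of $W$ by $\sigma(t)=t^p$.

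\begin{fact}[{\cite[Theorems 1.6 and 1.7]{CPT}, \cite[Chapter 8]{Oli}}]\label{cpt}
For $S=W$ or $W\langle t\rangle$, let $SK_1(SP)$ be the kernel of the determinant on $K_1(SP)$. There is an isomorphism
\[SK_1(SP)\cong S/(1-\sigma)S\otimes\bar H_2(P),\]
natural for ring maps commuting with $\sigma$. The transfer $SK_1(WP)\to SK_1(\Z_pP)$ is onto.
\end{fact}

\begin{lemma}\label{unipotent}
Every element of $SK_1(\Z_pP)$ has the form $[1+\eta]$ for a nilpotent matrix $\eta$.
\end{lemma}

\begin{proof}
Take $W$ of degree two over $\Z_p$. Restriction of scalars preserves nilpotence, so it suffices to treat $x\in SK_1(WP)$. Put $S=W\langle t\rangle$. Evaluation at $0$ and evaluation at $1$ commute with $\sigma$. Multiplying $x$ by $t$ in the description of Fact \ref{cpt} therefore gives $y\in SK_1(SP)$ with $y(0)=0$ and $y(1)=x$.

For $p=2$, the field $W[1/2]$ splits $(-1,-1)$. So for every $p$, Fact \ref{roquette} shows that $SP[1/p]$ is a product of matrix rings over one-variable Tate algebras. These algebras are Euclidean, so $y$ vanishes in $K_1(SP[1/p])$. Thus $y$ comes from $K_1$ of the category of perfect $SP$-complexes with $p$-power torsion homology. This category is the same for $WP[t]$ as for its completion $SP$. Hence $y$ lifts to $y'\in K_1(WP[t])$. Since $y'(0)=0$, Higman's trick gives $y'=[1+t\eta]$ with $\eta$ nilpotent. Now set $t=1$.
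\end{proof}

\begin{proof}[Proof of Proposition \ref{automorphisms}]
The classes $[M,g]$ are closed under addition, so they form a subgroup of the finite group $N(\pi)$. Fix $p$ and put $P=P_p$. A finite $\Z_pP$-module of projective dimension at most one is nilpotent over $\Z\pi$, and has projective dimension at most one over that ring too. By \eqref{Np}, it is enough to show that automorphisms of such modules give all of $\partial\sC_p$ and map onto $SK_1(\Z_pP)$.

For the first claim, choose a number field that splits $P$. Let $L$ be its completion at a place over $p$, with ring of integers $\cO$ and uniformiser $\varpi$. By Fact \ref{oliver}(4), $\partial\sC_p$ is the image of
\[K_2(LP)\to K_1\cT(\cO P)\to K_1\cT(\Z_pP)\to K_1(\Z\pi).\]
Since $\{\varpi,\varpi\}=\{-1,\varpi\}$, the group $K_2(L)$ is generated by symbols whose first entry is a unit. As $LP$ is a product of matrix rings over $L$, it follows that $K_2(LP)$ is generated by products $u\cdot w$ with $u\in\cO^\times$ and $w\in K_1(LP)$. We may take $w$ to be a matrix over $\cO P$ that is invertible over $LP$. The boundary map is $K_*(\cO)$-linear up to sign. So it sends $u\cdot w$ to $\pm[\coker w,u]$, which has the required form.

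For the second claim, let $x=[1+\eta]$ as in Lemma \ref{unipotent}. By the Jordan normal form, $\eta$ is conjugate to $p^k\eta$ over the semisimple ring $\Q_pP$. Clearing denominators gives a matrix $d$ over $\Z_pP$, invertible over $\Q_pP$, with
\[(1+\eta)d=d(1+p^k\eta).\]
So $1+\eta$ induces an automorphism of the finite module $\coker d$. Its class in $K_1(\Z_pP)$ is $[1+\eta]-[1+p^k\eta]$. The last term lies in $SK_1(\Z_pP)$, and it vanishes for large $k$ by Fact \ref{oliver}(2).
\end{proof}

\section{Whitehead Groups of Infinite Nilpotent Groups}\label{appB}

Here we prove Proposition \ref{action}. Write $H^G_*$ for equivariant homology with coefficients in the non-connective $K$-theory of integral group rings. Write $E_{\mathrm{Fin}}G$ and $E_{\mathrm{VC}}G$ for the classifying spaces for finite and for virtually cyclic subgroups. Let $\Nil_n(G)$ be the cokernel of $H_n^G(E_{\mathrm{Fin}}G)\to K_n(\Z G)$.

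\begin{fact}\label{fj}
\leavevmode
\begin{enumerate}
\item For virtually polycyclic $G$, we have $H_n^G(E_{\mathrm{VC}}G)\cong K_n(\Z G)$ \cite{BFL}, and $H_n^G(E_{\mathrm{Fin}}G)$ injects into this group \cite{Bar}. So $\Nil_n(G)$ is the relative group $H^G_n(E_{\mathrm{Fin}}G\to E_{\mathrm{VC}}G)$.
\item If $V$ maps onto $\Z$ with finite kernel, then $\Nil_n(V)$ is a sum of two Farrell Nil groups. It is zero for $n<0$ \cite{FJ}, and it is a torsion group for all $n$ \cite{KT,CPT26}.
\item For finite $T$, the group $K_n(\Z T)$ is finitely generated for $n\leq1$ and zero for $n<-1$ \cite{Oli,Car}.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Chapter 6]{Seg}, \cite{Ser}}]\label{arith}
The group $\Aut(\Gamma)$ is an arithmetic subgroup of $\Aut(\g)$. Arithmetic groups are finitely generated. A surjection of algebraic $\Q$-groups carries arithmetic subgroups to arithmetic subgroups.
\end{fact}

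The group $\pi$ is the fibre product of $\Gamma$ and $\pi/\pi^\circ$ over $\Gamma/\pi^\circ$. So every automorphism of $\Gamma$ that preserves $\pi^\circ$ and is the identity on $\Gamma/\pi^\circ$ lifts to $\pi$. Such automorphisms have finite index in $\Aut(\Gamma)$. Hence $\Aut(\pi)\to\Aut(\g)$ has finite kernel and arithmetic image. Note also that finite intersections of virtually algebraic subgroups are virtually algebraic.

Roots in $\Gamma$ are unique, so each non-trivial element lies in a unique maximal cyclic subgroup $Z=\langle c\rangle$. The stabiliser $A_Z\leq\Aut(\pi)$ of $Z$ is the preimage of the algebraic group $\mathbf A_Z\leq\Aut(\g)$ stabilising $\{\pm\log c\}$. In particular $A_Z$ is finitely generated.

The next lemma uses an $\Aut(\pi)$-equivariant form of the pushout of L\"uck--Weiermann \cite{LW}.

\begin{lemma}\label{decomposition}
There is an exact sequence of $\Aut(\pi)$-modules
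\[0\to\Wh^{\mathrm{fin}}\to\Wh(\pi)\to\bigoplus_{(Z)}L_Z\to0\]
with the following properties.
\begin{enumerate}
\item $\Wh^{\mathrm{fin}}$ is the image of $H_1^\pi(E_{\mathrm{Fin}}\pi)$, and it is finitely generated.
\item The sum is over conjugacy classes of maximal cyclic subgroups of $\Gamma$, and $\Aut(\pi)$ permutes the summands accordingly.
\item Each $L_Z$ is a torsion group on which $A_Z$ acts with finite orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $E\Gamma$ is a model for $E_{\mathrm{Fin}}\pi$. So there is a spectral sequence from $H_i(\Gamma;K_j(\Z T))$ to $H^\pi_{i+j}(E_{\mathrm{Fin}}\pi)$, and (1) follows from Fact \ref{fj}(3). The trivial units lie in the image of assembly, so $\Wh(\pi)/\Wh^{\mathrm{fin}}=\Nil_1(\pi)$.

Let $S=\coprod_Z\Gamma/Z$, taken over all maximal cyclic subgroups. Let $E_Z$ be the infinite join of copies of the fixed set $S^Z$. It is contractible, and $W_Z=N_\Gamma(Z)/Z$ acts freely on it. The group $\Gamma\rtimes\Aut(\pi)$ acts on $E=\coprod_ZE_Z$ and on the infinite join model of $E\Gamma$. A non-trivial subgroup of $\Gamma$ has contractible fixed set in $E$ if it is cyclic, and empty fixed set otherwise. Thus the join $E*E\Gamma$ is a model for $E_{\mathrm{VC}}\pi$. Excision gives
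\[\Nil_1(\pi)\cong H_1^\pi(E\times E\Gamma\to E).\]
Splitting $E$ into $\Gamma$-orbits of components gives the summands $L_Z$ and proves (2).

Let $V\leq\pi$ be the preimage of $Z$. Filtering $E_Z$ by skeleta gives a first quadrant spectral sequence, natural for $A_Z$, with
\[E^2_{i,j}=H_i(W_Z;\Nil_j(V))\]
and with abutment $L_Z$ in total degree one. The group $\Aut(V)$ is finite and $\Nil_j(V)$ is torsion. So $\Nil_j(V)$ is a directed union of finite $\Aut(V)$-submodules $M$. Each $H_i(W_Z;M)$ is finite, as $W_Z$ is finitely generated nilpotent. Therefore $E^2_{i,j}$ is a union of finite $A_Z$-submodules.

This property passes to subquotients, and it remains to see that it passes to extensions. Suppose that $L'\subset L$ and $L/L'$ have it, and let $x\in L$. The stabiliser $B\leq A_Z$ of $x+L'$ has finite index, so it has finitely many generators $\beta_i$. The elements $\beta_ix-x$ lie in a finite submodule $M'\subset L'$, and then $Bx\subset x+M'$. So $x$ has finite order and finite orbit, and it generates a finite submodule. This proves (3).
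\end{proof}

\begin{lemma}\label{rational}
The stabiliser of any element of $\Wh(\pi)\otimes\Q$ is virtually algebraic.
\end{lemma}

\begin{proof}
The normal subgroups $T$ and $\pi^\circ$ meet trivially, so $T\times\pi^\circ$ is a characteristic subgroup of finite index. The groups $H^\pi_*(E\Gamma)$ are the homotopy groups of the homotopy orbit spectrum $K(\Z T)_{h\Gamma}$. Rationally, taking homotopy orbits by the finite group $\Gamma/\pi^\circ$ amounts to taking coinvariants. Since the $L_Z$ are torsion, we obtain an $\Aut(\pi)$-equivariant surjection
\[U=H_1^{T\times\pi^\circ}(E\Gamma)\otimes\Q\cong\bigoplus_iH_i(\pi^\circ;\Q)\otimes K_{1-i}(\Z T)\longrightarrow\Wh(\pi)\otimes\Q.\]
By Nomizu's theorem \cite{Nom}, $H_i(\pi^\circ;\Q)\cong H_i(\g)$ naturally. So the finite index subgroup of $\Aut(\pi)$ that is trivial on $T$ acts on $U$ through a finite-dimensional algebraic representation of $\Aut(\g)$. Let $U'$ be the kernel of the surjection, and let $u\in U$ lift the given element. Within that subgroup, the stabiliser is defined by the algebraic conditions $\alpha U'=U'$ and $\alpha u-u\in U'$.
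\end{proof}

\begin{proof}[Proof of Proposition \ref{action}]
(1) The stabiliser of a conjugacy class $(Z)$ is $\Inn(\pi)A_Z$. We first show that it is virtually algebraic. Let $\mathbf U$ be the unipotent group with Lie algebra $\g$. Conjugation and inclusion give an algebraic homomorphism $\mathbf U\rtimes\mathbf A_Z\to\Aut(\g)$; call its image $\mathbf H$. The group $\Gamma$ and the image of $A_Z$ generate an arithmetic subgroup of the source. By Fact \ref{arith}, $\Inn(\pi)A_Z$ has arithmetic image in $\mathbf H$. So does the full preimage of $\mathbf H$ in $\Aut(\pi)$, and hence the two are commensurable.

Now let $x\in\Wh(\pi)$ have image $\bar x\in\bigoplus L_Z$. The stabiliser of $\bar x$ permutes the finitely many classes $(Z)$ in its support. Inner automorphisms act trivially, so by Lemma \ref{decomposition}(3) this stabiliser is commensurable with the intersection of the groups $\Inn(\pi)A_Z$ over the support. It is therefore virtually algebraic. By Lemma \ref{rational}, so is the group $B$ fixing both $\bar x$ and $x\otimes1\in\Wh(\pi)\otimes\Q$. For $\beta\in B$, the element $\beta x-x$ lies in the torsion subgroup of $\Wh^{\mathrm{fin}}$, which is finite. So the stabiliser of $x$ has finite index in $B$.

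(2) Suppose first that $\Wh^{\mathrm{fin}}$ is infinite. Divisibility in the lattice $\Wh^{\mathrm{fin}}/\text{torsion}$ is then an orbit invariant with infinitely many values. Suppose next that infinitely many $L_Z$ are non-zero. Then the size of the support of $\bar x$ is such an invariant. In the remaining case some $L_Z$ is infinite. By Lemma \ref{decomposition}(3), each orbit in $\bigoplus L_Z$ meets that summand in a finite set. So there are again infinitely many orbits.
\end{proof}

\end{document}
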